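\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the size of bisectors in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bisector of an $n$-vertex graph is a set of vertices whose removal leaves two
non-adjacent parts of at most $n/2$ vertices each. Planar graphs have bisectors of size
$O(\sqrt n)$, and the classical lower bound, given by Djidjev's triangulated spheres
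[\emph{SIAM Journal on Algebraic and Discrete Methods, 1982}], is about $1.649\sqrt n$.
No centrally symmetric triangulation can raise this constant above $\sqrt3\approx1.732$.
We construct planar graphs whose bisectors all have at least $(\sqrt3+c)\sqrt n$ vertices,
for a constant $c>0$. Hence the planar graphs that are hardest to bisect are not
symmetric spheres.
\end{abstract}

\section{Introduction}

This article is about cutting planar graphs in half. A \define{separation} of a graph is a
partition $(X,S,Y)$ of its vertices with no edge between $X$ and $Y$. If the graph has $n$
vertices and $|X|,|Y|\le\alpha n$, then $S$ is an \define{$\alpha$-separator}. A
\define{bisector} is a $\frac12$-separator.

In 1979, Lipton and Tarjan~\cite{LT} proved that planar graphs have $\frac23$-separators of
size $2\sqrt{2n}$, and deduced that they have bisectors of size $O(\sqrt n)$. The best
constants in these two statements are unknown. For $\frac23$-separators, the upper bound was
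lowered by Djidjev~\cite{Dj}, by Alon, Seymour and Thomas~\cite{AST} and by Djidjev and
Venkatesan~\cite{DV}. Bounds for bisectors follow by iterating such results.

The classical lower bounds come from a single example. Djidjev~\cite{Dj} covered the round
sphere with nearly equilateral triangles and applied the isoperimetric inequality. For
bisectors this gives the constant $(\pi\sqrt3/2)^{1/2}\approx1.649$, which to our knowledge
is the best published one; see Spielman and Teng~\cite{ST} and the overview by Alber,
Fernau and Niedermeier~\cite{AFN}.

One may hope to reach the optimal constant by triangulating the sphere more cleverly. As long
as the triangulation keeps the central symmetry of the sphere, it has a bisector of size
$\sqrt{3n}+1$ (Proposition~\ref{pr:symmetric}). This raises the question of whether
$(\sqrt3+o(1))\sqrt n$ vertices suffice to bisect every planar graph. Our main result answers
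it in the negative.

\begin{restatable}{theorem}{main}\label{th:main}
There is a constant $c>0$ such that, for every large enough $n$, some planar graph with $n$
vertices has no $(\frac12+c)$-separator with fewer than $(\sqrt3+c)\sqrt n$ vertices.
\end{restatable}

Adding edges preserves this property, so the graph can be taken to be a triangulation. The
constant $c$ given by the proof is very small, and we do not compute it. We do not determine
the optimal constant for bisectors.

\subparagraph*{Weighted systems of curves.}
We measure the length of a path by counting its crossings with a weighted family of curves. A
\emph{majorant} of such a family prescribes, near every point, a pattern of triangular
lattices in which paths are at least that long. Its \emph{mass} is the number of vertices it
uses, suitably scaled. These notions are defined in Section~\ref{S:prelim}. We derive
Theorem~\ref{th:main} from the following continuous statement.

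\begin{restatable}{theorem}{curves}\label{th:curves}
For every small enough $\eps>0$ there is a weighted system of curves on the cylinder, with a
majorant of total mass
\[
A=\tfrac13\,(1+8\eps+12\eps^2)+O(\eps^3),
\]
such that every region of mass between $(\frac12-\eps^2)A$ and $(\frac12+\eps^2)A$ has a
boundary of length at least $L=1+4\eps-O(\eps^{5/2})$. In particular $L^2>3A$.
\end{restatable}

Here is the idea. Start with a family of ``great circles'' of total weight $\frac12$. A curve
cutting the mass in half crosses each of them twice, so it has length $1$. To raise this length
to $1+4\eps$, one could add circles of total weight $2\eps$. We add instead parallel copies, of
total weight $\eps$, of a thin trefoil diagram going twice around the equator. If its three
bigons are heavy enough, a bisecting curve must cross every copy four times. The trefoils
cross the old circles as often as new circles would, but they have $3\eps^2$ crossings among
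themselves instead of $4\eps^2$. A triangular lattice spends $\frac43$ vertices per weighted
crossing, which explains the value of $A$. Most of the work goes into arranging the curves so
that this rate is achieved with a loss much smaller than $\eps^2$.

\subparagraph*{Connections to systolic geometry.}
The bound $\sqrt{3n}+1$ for symmetric triangulations is a discrete form of Pu's inequality on
the projective plane~\cite{Pu}, whose Finsler version is due to Ivanov~\cite{Iv}. Without
symmetry, the round sphere does not have the longest shortest closed geodesic for its area:
the doubled triangle of Calabi and Croke~\cite{Cr} does better. Our trefoils place a
three-fold pattern of the same kind in a thin band. Abbondandolo, Benedetti and
Edtmair~\cite{ABE} exhibit a comparable phenomenon in symplectic geometry, where a property of
smooth perturbations of the ball fails for rougher ones.

\subparagraph*{Related works.}
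Describing the metric of an embedded graph by curves goes back to Lins~\cite{Li} and
Schrijver~\cite{Sch}. Cossarini~\cite{Co} developed it into a theory of length and area. In
answer to a question of Briggs and Wells~\cite{BW}, He~\cite{He} recently filled a cycle of
length $m$, without shortcuts, by a triangulated disk with $(\frac16+o(1))m^2$ vertices. For
$\eps=0$, our surface is a continuous version of two of these disks glued together. We also mix
lattices in thin layers, a standard device in the theory of composites~\cite{Mi}.

\subparagraph*{Organization of the paper.}
Section~\ref{S:prelim} contains the definitions, and Section~\ref{S:reduction} deduces
Theorem~\ref{th:main} from Theorem~\ref{th:curves}. Section~\ref{S:construction} builds the
curves and their majorant. Section~\ref{S:lower} bounds the length of bisecting boundaries.
Section~\ref{S:symmetric} treats centrally symmetric triangulations.

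\section{Preliminaries}\label{S:prelim}

\subsection{Curves and lengths}

The \define{cylinder} is $(\R/\Z)\times I$, where $I$ is a compact interval. Its first
coordinate is always $t$, and rectangles are always parallel to the axes. We view the cylinder
as part of a sphere by attaching a disk to each end. These two disks carry no mass. A
\define{region} is a finite union of polygons in the cylinder, and its boundary is taken
modulo~$2$.

A \define{weighted system of curves} is a family of closed curves in the interior of the
cylinder, equipped with a finite measure called the \define{weight}. The \define{length}
$\ell(\gamma)$ of a polygonal path $\gamma$ is the integral, over the family, of the number of
intersections with $\gamma$, counted with multiplicity. Paths along the ends of the cylinder
have length zero.

Our curves will mostly be level sets. For a Lipschitz function $u$, the total variation
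$\Var_\gamma u$ along $\gamma$ is the integral over $\xi$ of the number of points of $\gamma$
where $u=\xi$. It is also the integral of the variation of $\mathbf 1_{u>\xi}$. We call both
facts the \define{coarea formula}.

\subsection{Norms and majorants}

A \define{hexagonal norm} on $\R^2$ is a norm $|a|+|b|+|a+b|$, where $a$ and $b$ are
independent linear forms. Its \define{density} is $4|a\wedge b|$. The lines on which $2ka$,
$2kb$ or $2k(a+b)$ is an integer form a triangular lattice. Its triangles have diameter $1/k$
for the norm, and its number of vertices per unit area is $k^2$ times the density.

A \define{cubic norm} is a norm of the form
\[
N_\lambda=\frac12\int_{-\lambda}^{\lambda}\bigl|\,dt-p|p|\,\omega\,\bigr|\,dp,
\]
where $\lambda>0$ and $\omega$ is a non-zero multiple of the differential of the second
coordinate. Its density is $\frac13\lambda^4|dt\wedge\omega|$. Multiplying a norm by $\rho>0$
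multiplies its density by $\rho^2$. An \define{admissible norm} is a positive multiple of a
hexagonal or cubic norm.

A \define{majorant} of a weighted system of curves is a field $N$ of admissible norms, defined
outside a closed set of area zero, such that:
\begin{itemize}
\item $N$ and its density are bounded and continuous;
\item if $N\le N'$ on a rectangle, for a constant norm $N'$, then every segment $[x,x']$ in
this rectangle has length at most $N'(x'-x)$.
\end{itemize}
The \define{mass} $\mu(U)$ of a set $U$ is the integral over $U$ of the density of $N$.

\section{From systems of curves to planar graphs}\label{S:reduction}

We first show that a cubic norm can be simulated by hexagonal norms of nearly the same density.
When a rectangle is tiled by pieces carrying norms, the \define{cost} of a polygonal path is its
length measured with these norms. Along a side common to two pieces, either norm may be used.

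\begin{lemma}\label{le:tile}
Let $N$ be an admissible norm of density $\delta$, and let $\eta>0$. There is a finite set of
hexagonal norms such that every rectangle $P$ can be tiled by finitely many rectangles, each
carrying one of these norms, with the following properties.
\begin{enumerate}
\item The density of the tiling differs from $\delta$ by at most $\eta\operatorname{area}(P)$
in $L^1(P)$.
\item Every polygonal path in $P$ with ends $x,x'\in\partial P$ has cost at least $N(x'-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to do for a hexagonal norm, so we may assume that $N=N_\lambda$. For
$z\in(0,\lambda)$, let $\sigma_z(p)$ equal $-2\lambda(\lambda-z)$ for $p<z-\lambda$, equal
$2\lambda z$ for $p>z$, and vanish in between. Then
$\frac12\int_{-\lambda}^\lambda|dt-\sigma_z(p)\omega|\,dp$ is the hexagonal norm given by
\[
a=\tfrac z2\bigl(dt+2\lambda(\lambda-z)\omega\bigr),\qquad
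b=\tfrac{\lambda-z}2\bigl(dt-2\lambda z\,\omega\bigr),\qquad a+b=\tfrac\lambda2\,dt .
\]
Its density is $\delta_z=2\lambda^2z(\lambda-z)|dt\wedge\omega|$. For $z$ uniform in
$(0,\lambda)$, the average of $\sigma_z(p)$ is $p|p|$ and the average of $\delta_z$ is
$\delta$. Take $m$ evenly spaced values of $z$, with $m$ large. The corresponding averages
$\bar\sigma$ and $\bar\delta$ are then as close as we wish to $p|p|$ and $\delta$.

Cut $P$ into horizontal layers, repeated with a small period $h$. Each period has one layer for
each value of $z$. This layer takes a fraction $\delta_z/(m\bar\delta)$ of the period and uses
the function $(\bar\delta/\delta_z)\sigma_z$ in place of $\sigma_z$. Thus every layer carries a
hexagonal norm of density $\bar\delta$, and the functions used still average to $\bar\sigma$.
For each $p$, the form equal to $dt-(\bar\delta/\delta_z)\sigma_z(p)\omega$ on each layer is the
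differential of a continuous function. This function is within $O(h)$ of a primitive of
$dt-\bar\sigma(p)\omega$. Integrating over $p$, every path from $x$ to $x'$ has cost at least
$\bar N(x'-x)-O(h)$, where $\bar N=\frac12\int|dt-\bar\sigma(p)\omega|\,dp$. We multiply all
the norms by a factor close to $1$ so that this bound holds with $N$ in place of $\bar N$.

Finally, take a frame of small width $w$ along $\partial P$. Give it one fixed hexagonal norm
that exceeds $N$, and the norm of every layer, by at least the Euclidean norm. A path staying in
the frame satisfies the second property. A path from $\partial P$ that leaves the frame gains at
least $w$ in cost, which absorbs the error $O(h)$ when $h$ is small. The first property holds
when $m$ is large and $w$ is small.
\end{proof}

We can now deduce the main theorem from Theorem~\ref{th:curves}.

\main*

\begin{proof}
Fix $\eps$ and the objects given by Theorem~\ref{th:curves}, with $L^2>3A$ and $A<\frac12$. Let
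$\eta>0$ be small compared with $\eps^2$ and with $L^2-3A$.

\emph{The graph.} Cut the cylinder into a fine grid of rectangles. Those near the exceptional
set of the majorant $N$ have arbitrarily small total area, and on them we bound $N$ by one fixed
hexagonal norm. On each of the others, we bound $N$ by $1+\eta$ times its value at the center.
Apply Lemma~\ref{le:tile} to these finitely many norms, which yields finitely many hexagonal
norms. Then subdivide the grid into \emph{boxes} of Euclidean diameter at most $\eta'$, where
$\eta'$ will be small in terms of $\eta$ and of these hexagonal norms. Tile each box as in the
lemma. The density of the tiling defines a measure $\nu$ at total variation distance $O(\eta)$
from $\mu$.

For a large integer $k$, intersect each tile with the triangular lattice of mesh $1/k$ of its
norm. This cuts the cylinder into convex cells. Triangulate each cell that meets the boundary of
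its tile by joining a new interior vertex to all the vertices on its boundary. We obtain a planar
graph triangulating the cylinder. Every edge has cost at most $1/k$. All but $O(k)$ vertices are
\emph{regular}, that is, surrounded by six lattice triangles, each of $\nu$-measure $1/(2k^2)$.
The number of vertices is $A'k^2+O(k)$, where $A'=A+O(\eta)$ is the total $\nu$-measure. Adding
$O(k)$ isolated vertices gives any prescribed large number $n$ of vertices.

\emph{From a separation to a region.} Let $(X,S,Y)$ be a separation with
$|X|,|Y|\le(\frac12+\eta)n$. We may assume that $|S|\le2\sqrt n$. Let $U$ be the union of the
triangles with a vertex in $X$. None of them has a vertex in $Y$. Give each regular vertex a
third of each of its triangles. This shows that $U$ and its complement both have $\nu$-measure at
least $(\frac12-\eta-o(1))A'$. Hence $\mu(U)=A/2+O(\eta)$.

Let $Z$ be the set of edges that separate a triangle of $U$ from a triangle outside $U$. All
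their ends are in $S$, so $|Z|\le3|S|=O(k)$. Suppose that $Z$ contains a cycle with
$j\le\sqrt k$ edges. It bounds a disk of area $O(j^2/k^2)=O(jk^{-3/2})$. Replacing $U$ by its
symmetric difference with this disk removes the cycle from $Z$. Repeating this as long as
possible changes $U$ by an area of $O(k^{-1/2})$. In the end, $Z$ is a planar graph on $S$ of
girth more than $\sqrt k$, so Euler's formula gives $|Z|\le(1+o(1))|S|$.

\emph{Straightening.} Assign every edge of $Z$ to a box containing it. The edges assigned to a
box split into cycles and paths with both ends on the boundary of the box. Delete the cycles and
replace each path by the segment joining its ends. Modulo $2$, and up to arcs along the ends of
the cylinder, the result is the boundary of a region $U'$. By Lemma~\ref{le:tile} and the
definition of a majorant, $\ell(\partial U')\le|Z|/k$.

A path or cycle of Euclidean length $e$ changes the region only inside its convex hull, which has
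area at most $\eta'e$. The Euclidean length of $Z$ is bounded in terms of the hexagonal norms
alone. So for $\eta'$ small we have $\mu(U')=A/2+O(\eta)$, and Theorem~\ref{th:curves} gives
$\ell(\partial U')\ge L$. Therefore
\[
|S|\ge(L-o(1))\,k=\Bigl(\frac{L}{\sqrt{A'}}-o(1)\Bigr)\sqrt n .
\]
Since $L/\sqrt{A'}>\sqrt3$, any small enough $c\le\eta$ works.
\end{proof}

\section{A system of circles and trefoils}\label{S:construction}

From now on $\eps$ is small and all implicit constants are absolute. Put $g=20$. The cylinder
consists of a \define{band} with coordinates $(t,y)$, $|y|\le g+1$, between a northern and a
southern \define{cap}. Each cap has coordinates $(t,q)$, $0\le q\le1$, and is attached to the
band along $q=1$. The band is divided into the \define{core} $|y|\le g$ and two \define{cables}
$g\le|y|\le g+1$. We write $\omega=\eps\,dy$.

\subsection{The trefoils}

We cut the band into three identical \define{sectors} and describe the sector $|t|\le\frac16$.
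Fix a smooth function $s$ that equals $0$ for $t\le-\frac1{100}$, equals $1$ for
$t\ge\frac1{100}$, and is strictly increasing in between. Let
\[
v=s',\qquad \beta=\beta_0-2v\,(g+1-s),\qquad D_0=1-\eps\beta_0,
\]
where the constant $\beta_0$ is large enough for $\beta$ to be positive. For $0\le y\le g$, put
\[
f(t,y)=s(t+\eps y)-s(t-\eps y)+\eps\beta(t)\max(0,y-g+1).
\]
Extend $f$ to the upper cable, affinely in $y$, so that $f(t,g+1)=1$. Then
$\partial_tf=O(\eps)$, and in the cable $\partial_yf$ equals
\begin{equation}\label{eq:kappa}
\kappa(t):=1-f(t,g)=1-\eps(2gv+\beta)+O(\eps^2)=D_0+2\eps v(1-s)+O(\eps^2).
\end{equation}
For $y\ge0$, define
\[
\tau_2=\max\bigl(f,\;1-s(t-\eps y)\bigr),\qquad \tau_1=1+f-\tau_2 .
\]
For $y\le0$, put $\tau_1(t,y)=1-\tau_2(t,-y)$ and $\tau_2(t,y)=1-\tau_1(t,-y)$. Both definitions
give $(\tau_1,\tau_2)=(s,1-s)$ at $y=0$. The two functions are Lipschitz and increase from $0$ at
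the bottom of the band to $1$ at its top, strictly where their values are in $(0,1)$. We extend
them by $0$ to the southern cap and by $1$ to the northern cap.

Extend $f$ to an odd function of $y$, and set $\tau^+=\min(1,1+f)$ and $\tau^-=\max(0,f)$. For
$|t|\ge\frac1{60}$, the function $f$ does not depend on $t$ and vanishes for $|y|\le g-1$.
Moreover,
\begin{equation}\label{eq:swap}
(\tau_1,\tau_2)=(\tau^-,\tau^+)\ \text{ for } t\le-\tfrac1{60},\qquad
(\tau_1,\tau_2)=(\tau^+,\tau^-)\ \text{ for } t\ge\tfrac1{60}.
\end{equation}
So each of the two functions continues as the other one in the next sector. For $\xi\in(0,1)$,
the level sets $\{\tau_1=\xi\}$ and $\{\tau_2=\xi\}$ of the three sectors form a closed curve
going twice around the band. These curves are the \define{trefoils}. They carry the weight
$\eps\,d\xi$.

Call a point of the upper half of the band \define{active} if $f<1-s(t-\eps y)$. Put
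$w=\eps v(t)$ at active points and $w=0$ at the other points. At active points,
$\eps\,d\tau_2=w(\omega-dt)+O(\eps^2)$. In the interior of the other points, $d\tau_1=0$. Hence,
almost everywhere in the upper half,
\begin{equation}\label{eq:trefoil}
\eps|d\tau_1|+\eps|d\tau_2|
=\bigl|(\partial_yf-w)\,\omega+w\,dt\bigr|+w\,|\omega-dt|+O(\eps^2).
\end{equation}
Here and below, errors in forms and norms on the band are relative to $|dt|+|\omega|$.

In the upper cable, $f+s(t-\eps y)$ has derivative $1+O(\eps)$ in $y$ and a bounded derivative in
$t$. So the active points there are those with $y<g+m(t)$, for a function $m=1-s+O(\eps)$ with
values in $[0,1]$ and Lipschitz constant $O(1)$.

\subsection{The circles}

Let $p_0=2\eps\max v$. In the upper cable, put $\sigma=D_0+2\eps vm-2w$. By~\eqref{eq:kappa} and
the definition of $m$,
\begin{equation}\label{eq:sigma}
\sigma=\kappa-2w+O(\eps^2),\qquad \int_g^{g+1}\sigma\,dy=D_0 .
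\end{equation}
For $p\in(-1,1)$, define a slope $\sigma_p$ on the upper half of the band by
\[
\sigma_p=
\begin{cases}
p|p| & \text{in the core,}\\
\sigma\sgn p & \text{in the cable, if } |p|>p_0,\\
-2w\sigma/p_0 & \text{in the cable, if } |p|\le p_0 .
\end{cases}
\]
On the lower half, put $\sigma_p(t,y)=-\sigma_{-p}(t,-y)$. When $|p|\le p_0$, the contributions of
the two cables to $\int\sigma_p\,dy$ cancel. So for every $p$, the integral of $\sigma_p$ across
the band does not depend on $t$. It equals $2D(p)$, where
\[
D(p)=g\,p|p|+D_0\sgn(p)\,\mathbf 1_{|p|>p_0}.
\]
Define $u_p$ on the band, with values in $\R/\Z$, by
\[
u_p=t-\eps\varphi_p,\qquad \varphi_p(t,y)=-D(p)+\int_{-g-1}^y\sigma_p(t,y')\,dy' .
\]
The function $\varphi_p$ is Lipschitz on the whole band, because $v=0$ near the sides of the
sectors. We have $\partial_t\varphi_p=O(\eps)$ for $|p|>p_0$, and $\partial_t\varphi_p=O(1)$ for
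$|p|\le p_0$. So every level set of $u_p$ is an arc across the band, along which $t$ varies by
$O(\eps)$. Since $p_0=O(\eps)$, we also get
\begin{equation}\label{eq:strands}
\frac12\int_{-1}^1|du_p|\,dp=\frac12\int_{-1}^1|dt-\sigma_p\omega|\,dp+O(\eps^2).
\end{equation}

In the caps we use the slope
\[
r(q)=\tfrac14-\eps(g+D_0)+2\eps g(1-q)+\frac{\eps D_0}{p_0}\,\mathbf 1_{q\le p_0}.
\]
It is bounded and at least $\frac14-O(\eps)$, and it equals $\frac14+O(\eps)$ for $q>p_0$. A
direct integration gives
\begin{equation}\label{eq:close}
p\,r(p)+\int_p^1r(q)\,dq=\tfrac14-\eps D(p)\qquad(0<p<1).
\end{equation}

For $p\in(0,1)$ and $\theta\in\R/\Z$, we define the \define{circle} $\Gamma_{p,\theta}$ as
follows. In the band it consists of the two arcs $\{u_p=\theta\}$ and
$\{u_{-p}=\theta+\frac12\}$. They reach the northern cap at $t=\theta+\eps D(p)$ and
$t=\theta+\frac12-\eps D(p)$. We continue both towards $t=\theta+\frac14$, with $|dt/dq|=r(q)$,
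until $q=p$. There we join them by a horizontal arc, which has $t$-length $2p\,r(p)$
by~\eqref{eq:close}. We do the same in the southern cap, around $t=\theta+\frac34$. The circles
are simple closed curves. They carry the weight $\frac12\,dp\,d\theta$, whose total is $\frac12$.

Our weighted system of curves consists of the circles and the trefoils.

\subsection{A majorant of small mass}

\begin{proposition}\label{pr:mass}
This system has a majorant of total mass $A=\frac13(1+8\eps+12\eps^2)+O(\eps^3)$. Its density is
$2q^2r(q)\,dt\,dq$ in the caps, $(\frac13\eps+O(\eps^2))\,dt\,dy$ in the core, and
$(2\eps+O(\eps^2))\,dt\,dy$ in the cables.
\end{proposition}

\begin{proof}
\emph{The caps.} The circles that cross the level $q$ have weight $q/2$, and each does so once
with each of the two slopes. The circles with $p=q$ cover this level with arcs of $t$-length
$2q\,r(q)$. So length in a cap is given by the norm
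\begin{equation}\label{eq:cap}
\tfrac q2\,|r\,dq+dt|+\tfrac q2\,|r\,dq-dt|+qr\,|dq| .
\end{equation}
It is hexagonal, of density $2q^2r$, and we take it as the majorant. Each cap has mass
\begin{equation}\label{eq:capmass}
\int_0^12q^2r(q)\,dq=\tfrac16-\tfrac23\eps D_0-\tfrac13\eps g+O(\eps^3).
\end{equation}

\emph{The band.} By the coarea formula, a path $\gamma$ in the band has length
\begin{equation}\label{eq:length}
\ell(\gamma)=\frac12\int_{-1}^1\Var_\gamma u_p\,dp+\eps\Var_\gamma\tau_1+\eps\Var_\gamma\tau_2,
\end{equation}
where the last two terms are computed sector by sector. It suffices to bound
$F=\frac12\int|du_p|\,dp+\eps|d\tau_1|+\eps|d\tau_2|$ almost everywhere. Indeed, this bounds the
length of almost every segment, and then of every segment because variation is lower
semicontinuous. By symmetry we only treat the upper half.

In the core, $\partial_yf=V+O(\eps^2)$, where $V=\eps(2v+\beta\,\mathbf 1_{y>g-1})\ge2w$. Up to
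$O(\eps^2)$, the right-hand side of~\eqref{eq:trefoil} is therefore at most
\[
(V-2w)|\omega|+w|\omega+dt|+w|\omega-dt|\le\tfrac V2\bigl(|dt+\omega|+|dt-\omega|\bigr).
\]
The last expression is $N_{1+V}-N_1+O(\eps^2)$. Together with~\eqref{eq:strands}, this gives
$F\le N_{1+V}+O(\eps^2)$. This cubic norm has density
$(\frac13+\frac43V+O(\eps^2))|dt\wedge\omega|$.

In the cable, $\sigma_p$ is obtained from $p\mapsto\sigma\sgn(p-2w)$ by averaging over
$[-p_0,p_0]$. By convexity,
\[
\frac12\int_{-1}^1|dt-\sigma_p\omega|\,dp
\le(\tfrac12+w)\,|dt+\sigma\omega|+(\tfrac12-w)\,|dt-\sigma\omega| .
\]
Put $a=(\frac12+w)(\sigma\omega+dt)$ and $b=\frac12(\sigma\omega-dt)$. By~\eqref{eq:sigma},
$a+b=(\kappa-w)\omega+w\,dt+O(\eps^2)$. Also $w|\omega-dt|=w|\sigma\omega-dt|+O(\eps^2)$.
Adding~\eqref{eq:trefoil} and~\eqref{eq:strands}, we find $F\le|a|+|b|+|a+b|+O(\eps^2)$. This
hexagonal norm has density $2(1+2w)\sigma\,|dt\wedge\omega|=(2\kappa+O(\eps^2))|dt\wedge\omega|$.

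These norms are within constant factors of $|dt|+|\omega|$. Multiplying them by a constant
$1+O(\eps^2)$ thus gives a majorant on the band, with the stated densities. It is continuous
outside finitely many horizontal circles and the graphs $|y|=g+m(t)$.

\emph{The total mass.} By~\eqref{eq:kappa}, $\int_0^gV\,dy=1-\kappa+O(\eps^2)$. So each half of
the band has mass
\[
\eps\int_{\R/\Z}\Bigl(\tfrac13g+\tfrac43(1-\kappa)+2\kappa\Bigr)dt+O(\eps^3).
\]
In each of the three sectors, $\int v(1-s)\,dt=\frac12$. Hence
$\int\kappa\,dt=D_0+3\eps+O(\eps^2)$, and each half of the band has mass
$\frac13\eps g+\frac43\eps+\frac23\eps D_0+2\eps^2+O(\eps^3)$. Adding~\eqref{eq:capmass} yields
$A/2=\frac16+\frac43\eps+2\eps^2+O(\eps^3)$.
\end{proof}

\section{Lower bounds for bisecting curves}\label{S:lower}

For a simple closed polygonal curve $\gamma$, let $M(\gamma)\le\frac12$ be the mass of its
lighter side, divided by $A$. The first lemma will rule out boundaries made of several long
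curves, and the second will deal with a single curve.

Both use the fact that almost every circle meeting a closed polygonal curve meets it at least
twice. Indeed, for all but finitely many $p$, only countably many $\Gamma_{p,\theta}$ touch the
curve without crossing it, since a continuous function of one variable has countably many locally
extremal values.

\begin{lemma}\label{le:coarse}
If $\ell(\gamma)\le2$, then $M(\gamma)\le\frac12\ell(\gamma)^2+O(\eps)\,\ell(\gamma)$.
\end{lemma}

\begin{proof}
We compare with a model made of the two caps glued along their \emph{equator} $q=1$, with
$r=\frac14$ and with the circles defined as above for $\eps=0$. Let $\ell_0$ and $\mu_0$ be its
length and mass. The total mass is $\frac13$. Let $\pi$ be the map to the model that collapses
each vertical segment of the band to a point of the equator, and let $\gamma_0=\pi(\gamma)$.

The norm~\eqref{eq:cap} increases with $r$, and $r\ge\frac14-O(\eps)$. In the band,
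$u_p+u_{-p}=2t$ for $|p|>p_0$, so by~\eqref{eq:length} a path there has length at least $1-p_0$
times its variation in $t$. Hence $\ell_0(\gamma_0)\le(1+O(\eps))\ell(\gamma)$. The lemma follows
at once if $\ell_0(\gamma_0)\ge1$. Otherwise some circle $\Gamma$ of the model avoids $\gamma_0$.

The antipodal map of the model exchanges the caps and adds $\frac12$ to $t$. It preserves every
circle and exchanges its two sides. So any two circles meet, and they do so in pairs of antipodal
points. The three families in~\eqref{eq:cap} cross with density $3|a\wedge b|$, which is $\frac34$
of the density of the norm. Thus, for every Borel set $E$,
\[
\frac12\iint\#(\Gamma'\cap\Gamma''\cap E)\,d\Gamma'\,d\Gamma''=\tfrac34\,\mu_0(E).
\]
Taking for $E$ the whole model shows that almost every two circles meet exactly twice.

Let $W$ be the component of the complement of $\gamma_0$ in the sphere that contains $\Gamma$,
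and let $E$ be the complement of $W$. The set $E$ lies in one open side of $\Gamma$, so it
contains no two antipodal points. A circle meeting $E$ also meets $\Gamma$, and hence meets
$\gamma_0$. These circles therefore have weight $j\le\ell_0(\gamma_0)/2$. It follows that
$\frac34\mu_0(E)\le\frac12j^2$, so $\mu_0(E)\le\frac16\ell_0(\gamma_0)^2$. Since
$\Gamma_{p,\theta}$ crosses the equator at $t=\theta$, the part of the equator in $E$ has
$t$-measure at most $2j$.

The set $\pi^{-1}(W)$ is connected and avoids $\gamma$, so one side of $\gamma$ lies in
$\pi^{-1}(E)$. We bound the mass of this set in three parts. The part in the caps with $q>p_0$
has mass at most $(1+O(\eps))\mu_0(E)$. The part with $q\le p_0$ has mass
$O(\min(\eps^3,\mu_0(E)))=O(\eps\,\ell(\gamma))$. The part in the band has mass $O(\eps j)$.
Dividing by $A=\frac13+O(\eps)$ gives the result.
\end{proof}

\begin{lemma}\label{le:fine}
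If $M(\gamma)\ge\frac12-O(\eps^2)$, then $\ell(\gamma)\ge1+4\eps-O(\eps^{5/2})$.
\end{lemma}

\begin{proof}
We bound the contributions of the circles and of the trefoils separately.

\begin{claim}\label{cl:circles}
The circles that avoid $\gamma$ have weight $O(\eps^{5/2})$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\lrcorner$}
Let $H_{p,\theta}$ be the side of $\Gamma_{p,\theta}$ containing the southern end of the
cylinder. The antipodal map between the caps shows that it contains exactly half of their mass.
It meets the band in the set $\theta\le t\le\theta+\frac12$, up to $O(\eps)$ in $t$. By
Proposition~\ref{pr:mass}, its mass is $A/2+O(\eps^2)$. So if $\Gamma_{p,\theta}$ avoids
$\gamma$, then $H_{p,\theta}$ agrees with one side of $\gamma$ up to mass $O(\eps^2)$. The
circles avoiding $\gamma$ thus fall into two classes, and within a class any two sets
$H_{p,\theta}$ and $H_{p',\theta'}$ differ by mass $O(\eps^2)$. We consider one class.

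In the northern cap, $H_{p,\theta}$ misses the levels $q<p$. It meets a level $q>p$ in an arc
centered at $\theta+\frac14$, of $t$-length $\frac12-2\eps D(p)-2\int_q^1r$. This length is at
most $\frac12$ and decreases with $p$. By~\eqref{eq:close} it is at least $2q\,r(q)\ge q/3$. So
for $p<p'$, the masses of the two sets in this cap differ by at least
$\int_p^{p'}\frac23q^3r(q)\,dq$. Hence $p'^4-p^4=O(\eps^2)$ within the class.

Suppose that some circle of the class has $p\ge\frac12$. Then $p$ ranges over an interval of
length $O(\eps^2)$. The band has mass at least $\eps$ per unit of $t$, so $\theta$ ranges over an
arc of length $O(\eps)$. The class has weight $O(\eps^3)$.

Otherwise, $p$ ranges over an interval of length $O(\eps^{1/2})$. On every level $q\ge\frac12$,
the arcs above have lengths in $[\frac16,\frac12]$. The symmetric difference of two of them is at
least a constant times the distance between their centers. So $\theta$ ranges over an arc of
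length $O(\eps^2)$, and the class has weight $O(\eps^{5/2})$.
\end{proof}

\begin{claim}\label{cl:trefoils}
We have $\Var_\gamma\tau_1+\Var_\gamma\tau_2\ge4$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\lrcorner$}
Assume not. By the coarea formula, there is $\xi\in(0,1)$ for which the variations along $\gamma$
of $\mathbf 1_{\tau_1>\xi}$ and $\mathbf 1_{\tau_2>\xi}$ add up to less than $4$. We use the pair
of these indicators to label the five faces of the trefoil. Number the sectors by $i\in\Z/3\Z$,
in the direction of increasing $t$. The pair $(0,0)$ gets the label $\mathsf S$ and the pair
$(1,1)$ gets the label $\mathsf N$. In sector $i$, the pair $(0,1)$ gets the label
$\mathsf B_{i-1}$ and the pair $(1,0)$ gets the label $\mathsf B_i$. By~\eqref{eq:swap} and
$\tau^-\le\tau^+$, the labels agree where two sectors meet.

View the labels as the vertices of $K_{2,3}$, with $\mathsf S$ and $\mathsf N$ adjacent to each
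$\mathsf B_i$. Within a sector, the distance between two labels is the number of indicators in
which they differ. Since $\gamma$ is closed, it cannot see two labels at distance $2$. So it
misses two of the labels $\mathsf B_i$, and one of $\mathsf S$ and $\mathsf N$. By symmetry,
assume that it misses $\mathsf S$.

Let $J_i$ be the interval between the centers of the sectors $i$ and $i+1$, shortened by
$\frac1{60}$ at both ends. It has length $\frac3{10}$. On $J_i\times[-g-1,g-1]$ we have
$\tau^-=0$, so only the labels $\mathsf S$ and $\mathsf B_i$ occur there. Thus $\gamma$ avoids the
union $Q$ of the southern cap and two of these three rectangles. By Proposition~\ref{pr:mass}, the
two rectangles have total mass
\[
2\cdot\tfrac3{10}\Bigl(2+\tfrac{2g-1}3\Bigr)\eps+O(\eps^2)=9\eps+O(\eps^2).
\]
Half of the band has mass $(2+\frac g3)\eps+O(\eps^2)=\frac{26}3\eps+O(\eps^2)$. Hence
$\mu(Q)=\frac12A+\frac13\eps+O(\eps^2)$. But $Q$ is connected, so it lies in one side of $\gamma$.
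This contradicts the hypothesis on $M(\gamma)$.
\end{proof}

The circles have total weight $\frac12$, so by Claim~\ref{cl:circles} they contribute at least
$1-O(\eps^{5/2})$ to $\ell(\gamma)$. By Claim~\ref{cl:trefoils}, the trefoils contribute at least
$4\eps$.
\end{proof}

These two lemmas give the continuous statement.

\curves*

\begin{proof}
Take the system of Section~\ref{S:construction} and the majorant of Proposition~\ref{pr:mass}.
Let $U$ be a region as in the statement. We may assume that $\ell(\partial U)\le1+4\eps$.
Decompose $\partial U$ into simple closed curves $\gamma_1,\gamma_2,\dots$ of lengths
$\ell_1\ge\ell_2\ge\cdots$. The symmetric difference of their lighter sides is $U$ or its
complement. With Lemma~\ref{le:coarse}, this gives
\[
\tfrac12-\eps^2\le\sum_iM(\gamma_i)\le\tfrac12\,\ell_1(1+4\eps)+O(\eps).
\]
So $\ell_1\ge1-O(\eps)$, and $\sum_{i\ge2}\ell_i=O(\eps)$. Using Lemma~\ref{le:coarse} again,
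$\sum_{i\ge2}M(\gamma_i)=O(\eps^2)$. Therefore $M(\gamma_1)\ge\frac12-O(\eps^2)$, and
Lemma~\ref{le:fine} yields $\ell_1\ge1+4\eps-O(\eps^{5/2})$. Finally,
$L^2-3A=4\eps^2-O(\eps^{5/2})$ is positive for small $\eps$.
\end{proof}

\section{Centrally symmetric triangulations}\label{S:symmetric}

We end by justifying the threshold $\sqrt3$. A triangulation of the sphere is \define{centrally
symmetric} if it can be drawn so that the antipodal map preserves it. The bound below is a
standard consequence of a theorem of Lins~\cite{Li}; compare Randby~\cite{Ra} and
Cossarini~\cite{Co}. The theorem concerns an Eulerian graph embedded in the projective plane. It
states that the maximum number of edge-disjoint non-contractible cycles equals the minimum number
of times that a non-contractible closed curve avoiding the vertices crosses the edges.

\begin{proposition}\label{pr:symmetric}
A centrally symmetric triangulation with $n$ vertices has a bisector with at most $\sqrt{3n}+1$
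vertices.
\end{proposition}

\begin{proof}
The quotient by the antipodal map is a graph in the projective plane with triangular faces and
$(3n-6)/2$ edges. Let $k$ be the length of its shortest non-contractible cycle. Consider its
medial graph, which has a vertex of degree $4$ in the middle of every edge. A non-contractible
curve crossing the medial graph $2j$ times can be pushed onto a closed walk with at most $j$
edges, so $j\ge k$. By the theorem of Lins, the medial graph has $2k$ edge-disjoint
non-contractible cycles. Any two of them share a vertex, and no vertex lies on three of them.
Hence $\binom{2k}2\le(3n-6)/2$, which gives $2k\le\sqrt{3n}+1$. A shortest non-contractible cycle
of the quotient lifts to a cycle of length $2k$ whose two sides are exchanged by the antipodal
map. This cycle is a bisector.
\end{proof}

Together with Theorem~\ref{th:main}, this shows that for large $n$ no centrally symmetric
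triangulation maximizes the size of a smallest bisector, even up to a factor $1+o(1)$.

Our argument needs the two parts to be almost equal, because it uses that a bisecting curve meets
nearly every circle. It does not adapt directly to $\frac23$-separators, for which the relevant
curves can avoid the band or graze it. We leave open whether a similar perturbation improves on
the round sphere in that case.

\begin{thebibliography}{99}

\bibitem{ABE} A.~Abbondandolo, G.~Benedetti and O.~Edtmair. Symplectic capacities of domains close
to the ball and Banach--Mazur geodesics in the space of contact forms. Preprint, 2023.

\bibitem{AFN} J.~Alber, H.~Fernau and R.~Niedermeier. Graph separators: a parameterized view.
\emph{J. Comput. System Sci.} 67 (2003), 808--832.

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. Planar separators. \emph{SIAM J. Discrete Math.}
7 (1994), 184--193.

\bibitem{BW} J.~Briggs and C.~Wells. A discrete view of Gromov's filling area conjecture.
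arXiv:2602.17859, 2026.

\bibitem{Co} M.~Cossarini. Discrete surfaces with length and area and minimal fillings of the
circle. arXiv:2009.02415, 2020.

\bibitem{Cr} C.~B. Croke. Area and the length of the shortest closed geodesic. \emph{J.
Differential Geom.} 27 (1988), 1--21.

\bibitem{Dj} H.~N. Djidjev. On the problem of partitioning planar graphs. \emph{SIAM J. Algebraic
Discrete Methods} 3 (1982), 229--240.

\bibitem{DV} H.~N. Djidjev and S.~M. Venkatesan. Reduced constants for simple cycle graph
separation. \emph{Acta Inform.} 34 (1997), 231--243.

\bibitem{He} R.~He. An upper bound for discrete isometric filling of cycles. arXiv:2605.08909,
2026.

\bibitem{Iv} S.~Ivanov. Filling minimality of Finslerian 2-discs. \emph{Proc. Steklov Inst. Math.}
273 (2011), 176--190.

\bibitem{Li} S.~Lins. A minimax theorem on circuits in projective graphs. \emph{J. Combin. Theory
Ser. B} 30 (1981), 253--262.

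\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J.
Appl. Math.} 36 (1979), 177--189.

\bibitem{Mi} G.~W. Milton. \emph{The Theory of Composites}. Cambridge University Press, 2002.

\bibitem{Pu} P.~M. Pu. Some inequalities in certain nonorientable Riemannian manifolds.
\emph{Pacific J. Math.} 2 (1952), 55--71.

\bibitem{Ra} S.~P. Randby. Minimal embeddings in the projective plane. \emph{J. Graph Theory} 25
(1997), 153--163.

\bibitem{Sch} A.~Schrijver. On the uniqueness of kernels. \emph{J. Combin. Theory Ser. B} 55
(1992), 146--160.

\bibitem{ST} D.~A. Spielman and S.-H. Teng. Disk packings and planar separators. In \emph{Proc.
12th Annual Symposium on Computational Geometry}, 1996, 349--358.

\end{thebibliography}

\end{document}
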